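\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Scaling Limit for Inventory Accumulation with $k$ Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mao and Zhou (2016), extending a theorem of Sheffield, showed that the trajectory of a last-in-first-out inventory with $k$ products and a fraction $p$ of flexible orders scales to a Brownian motion, which is one-dimensional exactly when $p \ge 1-1/k$. We give a short proof of their theorem for all $k \ge 2$ and $p \in [0,1]$. If the inventory starts empty and runs for an independent geometric time, the stock of each product has a geometric law. Two identities for the parameter of this law yield the tightness, the variance and the critical value.
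\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The \emph{hamburger-cheeseburger model} is a random word describing a last-in-first-out retailer with two products, where a fraction $p$ of the customers take the freshest item whatever its type. Sheffield \cite{She16} introduced it as an encoding of critical Fortuin--Kasteleyn planar maps. He proved that the inventory trajectory scales to a planar Brownian motion, which collapses onto a line when $p \ge 1/2$. Mao and Zhou \cite{MZ} extended the theorem to $k$ products, for which the threshold is $1-1/k$.

The two proofs follow the same plan. The word is read backward until the first time $J$ at which a burger survives, and the covariance is computed in terms of the mean length $\chi$ of the reduced word at that time. The cases $\chi<2$ and $\chi=2$ are then analyzed through excursion words, with a drift criterion to compare several record sequences. Tail bounds come from a comparison of stacks and a martingale inequality. Locating the transition takes a further argument, based on a change of measure and the Bessel limit of a conditioned walk; see \cite[Lemma~6.3]{MZ}, which refers to \cite{She16} for the proof.

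Backward renewal structures have been used in much of the later work on two products. Examples are the reduced walk of Berestycki, Laslier and Ray \cite{BLR17} and the backward hamburger times of Gwynne and Sun \cite{GS15}. Exact formulas, obtained through the loop $O(n)$ model, lead to a finer limit at $p=1/2$ in \cite{DHPW25} and to exact exponents for $p<1/2$ in \cite{BD25}, where Sheffield's theorem is an input. The preprint \cite{OAI26} contains a direct proof that $\chi<2$ when $k=2$ and $p>1/2$. We know of no proof of the full scaling limit theorem, even for $k=2$, besides those in \cite{She16, MZ}.

\subsection*{Our contributions}

We prove the theorem of Mao and Zhou in full, and with it Sheffield's theorem, using none of their lemmas. The covariance computation, the excursion words, the comparison of stacks and the change of measure are all replaced by one calculation at a geometric time.

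Start from an empty inventory and stop at an independent geometric time. The number of burgers of a given type is then geometric. Its parameter satisfies one identity that counts unfilled orders (Lemma~\ref{balance}) and another obtained by stopping at $J$ (Lemma~\ref{first}). Together they determine its asymptotics for every $p$. This gives a fourth moment bound, hence tightness, and it gives the law of the maximum of each coordinate of any limit process up to an exponential time. For $p<1-1/k$, the limit has independent increments and this law fixes its variance. For $p \ge 1-1/k$, this law forces all coordinates to coincide.

Several ingredients are borrowed. The time $J$ and the role of $\chi$ are due to Sheffield, as is the observation that increments are nearly independent when few flexible orders are unfilled. The passage times in Section~\ref{variance} are those of \cite{GS15} and are closely related to the hitting times in \cite{BLR17}. Lindley's recursion, geometric killing and the first-passage identity for skip-free walks are classical tools of queueing and fluctuation theory; see e.g. \cite{Fel71}. What we believe to be new is the use of Lemmas~\ref{balance} and~\ref{first} to solve for the variance and the threshold, and the identification of the limit from its maxima.

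\medskip

Section~\ref{setup} defines the model and states the theorem. Section~\ref{variance} carries out the calculation at a geometric time. Section~\ref{limits} deduces tightness and some properties of subsequential limits, and Section~\ref{main_proof} identifies these limits.

\section{The model and the main theorem} \label{setup}

Fix $k \ge 2$ and $p \in [0,1]$. The alphabet consists of \emph{burgers} $\mathsf b_1,\dots,\mathsf b_k$, \emph{orders} $\mathsf o_1,\dots,\mathsf o_k$ and a \emph{flexible order} $\mathsf F$. Let $X(n)$, $n \in \mathbb Z$, be i.i.d. letters with
\[
\Prob(X(n)=\mathsf b_i)=\frac1{2k}, \qquad \Prob(X(n)=\mathsf o_i)=\frac{1-p}{2k}, \qquad \Prob(X(n)=\mathsf F)=\frac p2 .
\]

For integers $m \le n$, read the letters $X(m+1),\dots,X(n)$ in this order, starting from an empty stack. A burger is placed on top of the stack, an order $\mathsf o_i$ removes the highest burger of type $i$, and $\mathsf F$ removes the top burger. An order that finds nothing to remove is called \emph{unfilled} in the window $(m,n]$. We write $S(m,n]$ for the final stack. The reduced word $X(m+1,n)$ of \cite{She16, MZ} is the list of unfilled orders followed by $S(m,n]$.

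The stacks are consistent: for $l \le m \le n$,
\begin{equation} \label{consistent}
S(m,n] \text{ is the top part of } S(l,n] \text{ formed by the burgers produced after time } m.
\end{equation}
This follows by induction on $n$. An order that can be served by a burger produced after time $m$ takes the same burger in both stacks, and any other order leaves these burgers alone.

The number of burgers minus the number of orders in $(m,n-1]$ is a simple random walk as $m$ decreases, so it is eventually positive for some $m$. By \eqref{consistent}, almost surely $S(m,n-1]$ is nonempty for all sufficiently negative $m$, and its top burger does not depend on $m$. This is the burger that a flexible order at time $n$ consumes. If $X(n)=\mathsf F$ and this burger has type $i$, we put $Y(n)=\mathsf o_i$. If $X(n) \ne \mathsf F$, we put $Y(n)=X(n)$.

Thus $Y(n)$ is a fixed function of $(X(n),X(n-1),\dots)$. The sequence $Y$ is stationary, and its law is invariant under permutations of the $k$ types.

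\begin{definition}
For $1 \le i \le k$, define $\cC^i_n$, $n \in \mathbb Z$, by $\cC^i_0=0$ and
\[
\cC^i_n-\cC^i_{n-1}=\mathbf 1_{\{Y(n)=\mathsf b_i\}}-\mathbf 1_{\{Y(n)=\mathsf o_i\}} .
\]
Put $\cC_n=\sum_{i=1}^k \cC^i_n$ and $\cD^{ij}_n=\cC^i_n-\cC^j_n$, and let
\[
A_n=(\cD^{12}_n,\dots,\cD^{k-1,k}_n,\cC_n), \qquad \widetilde A_n=(\cC^1_n,\dots,\cC^k_n).
\]
These processes are interpolated linearly between integer times.
\end{definition}

Below are the two forms of the main theorem of \cite{MZ}. Brownian motions are two-sided and vanish at time $0$. Convergence in law refers to uniform convergence on compact subsets of $\mathbb R$. We set
\[
\alpha=\max\Big\{\frac2k-\frac{2p}{k-1},\,0\Big\}.
\]

\begin{theorem}[Main theorem, version 1] \label{main1}
As $\eps \to 0$, the process $\eps A_{t/\eps^2}$ converges in law to $(\mathbf B^1_{\alpha t},B^2_t)$. Here $\mathbf B^1$ is a centered $(k-1)$-dimensional Brownian motion whose covariance matrix at time $1$ has $(i,j)$ entry $1$ if $i=j$, $-1/2$ if $|i-j|=1$, and $0$ otherwise, and $B^2$ is an independent standard Brownian motion.
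\end{theorem}

\begin{theorem}[Main theorem, version 2] \label{main2}
As $\eps \to 0$, the process $\eps \widetilde A_{t/\eps^2}$ converges in law to a centered $k$-dimensional Brownian motion $V$ whose covariance matrix at time $1$ is
\[
\Sigma_{ij}=\frac1{k^2}-\frac{\alpha}{2k}+\frac\alpha2\,\mathbf 1_{\{i=j\}} .
\]
\end{theorem}

Under $\Sigma$, each difference $V^i_1-V^{i+1}_1$ has variance $\alpha$, consecutive differences have covariance $-\alpha/2$, and other pairs of differences are uncorrelated. The sum $\sum_i V^i_1$ has variance $1$ and is uncorrelated with the differences. Since $A$ is an invertible linear image of $\widetilde A$, the two versions are equivalent, and we prove the second.

The diagonal entries of $\Sigma$ are all equal to $\sigma^2$, where
\begin{equation} \label{sigma}
\sigma=\max\Big\{\sqrt{\frac{1-p}{k}},\,\frac1k\Big\}.
\end{equation}
Hence $\Sigma$ is the only matrix with diagonal entries $\sigma^2$, equal off-diagonal entries, and total sum $1$.

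It is convenient to reverse time. Let
\[
R_t=(R^1_t,\dots,R^k_t)=-\widetilde A_{-t} \quad \text{ and } \quad R^0_t=R^1_t+\dots+R^k_t \qquad (t \in \mathbb R).
\]
For an integer $n \ge 0$, $R^i_n$ is the net count of type $i$ in the window $(-n,0]$. The total count $R^0$ is a simple random walk. Since $(-V_{-t})_{t \in \mathbb R}$ has the law of $V$, it suffices to show that
\[
Z^\eps_t:=\eps R_{t/\eps^2}
\]
converges in law to $V$.

\section{Computation of the variance and the critical value} \label{variance}

\subsection{The stack at a geometric time}

For $0 \le i \le k$ and integers $n,m \ge 0$, let
\[
Q^i_n=\max_{0 \le j \le n} R^i_j \quad \text{ and } \quad \tau^i_m=\inf\{n \ge 0: Q^i_n \ge m\}.
\]

\begin{lemma} \label{lindley}
For $1 \le i \le k$, the number of burgers of type $i$ in $S(-n,0]$ is $Q^i_n$.
\end{lemma}

\begin{proof}
Let $b_l$ be the number of burgers of type $i$ in $S(-n,l]$. Then $b_{-n}=0$ and
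\[
b_l=\max\{b_{l-1}+\cC^i_l-\cC^i_{l-1},\,0\}.
\]
This is clear if $X(l) \ne \mathsf F$. If $X(l)=\mathsf F$ and the stack is nonempty, the removed burger has the type of $Y(l)$ by \eqref{consistent}. If $X(l)=\mathsf F$ and the stack is empty, both sides vanish. Iterating the recursion gives $b_0=\max_{0 \le j \le n}(\cC^i_0-\cC^i_{-j})=Q^i_n$.
\end{proof}

Let $\cF_n$ be generated by the letters $X(0),X(-1),\dots,X(-n+1)$. The vector $R_n$ is in general not $\cF_n$-measurable, because a flexible order may consume an older burger. However, every $Q^i_n$ is $\cF_n$-measurable: for $i \ge 1$ by Lemma~\ref{lindley}, and for $i=0$ because $R^0$ ignores types. Hence each $\tau^i_m$ is a stopping time, and so is
\[
J:=\inf\{n \ge 0: S(-n,0] \text{ is nonempty}\}=\min_{1 \le i \le k}\tau^i_1 .
\]
We saw in Section~\ref{setup} that $J<\infty$ almost surely.

For a finite value of a stopping time $T$, the process $(R_{T+n}-R_T)_{n \ge 0}$ is the same function of $(X(-T),X(-T-1),\dots)$ as $(R_n)_{n \ge 0}$ is of $(X(0),X(-1),\dots)$. Therefore,
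\begin{equation} \label{renewal}
\text{given } \cF_T, \text{ on } \{T<\infty\}, \quad (R_{T+n}-R_T)_{n \ge 0} \text{ has the law of } (R_n)_{n \ge 0}.
\end{equation}

Let $\eta$ be an exponential variable of mean $1$, independent of everything else. For $\eps>0$, put
\[
z=e^{-\eps^2} \quad \text{ and } \quad G=\lfloor \eta/\eps^2 \rfloor, \quad \text{ so that } \quad \Prob(G \ge n)=z^n .
\]
We study the following positive functions of $\eps$, with the convention $z^\infty=0$:
\[
x_i=\Prob(Q^i_G=0)=1-\E[z^{\tau^i_1}] \quad (0 \le i \le k), \qquad y=\Prob(J>G)=1-\E[z^J].
\]
By symmetry $x_1=\dots=x_k$. In words, $x_1$ is the probability that $S(-G,0]$ has no burger of type $1$, and $y$ is the probability that it is empty.

\begin{lemma} \label{geometric}
For $0 \le i \le k$ and $m \ge 0$,
\begin{equation} \label{geom}
\Prob(Q^i_G \ge m)=\E[z^{\tau^i_m}]=(1-x_i)^m .
\end{equation}
Moreover,
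\begin{equation} \label{compare}
\frac{1-x_0}{x_0} \le k\,\frac{1-x_1}{x_1},
\end{equation}
and as $\eps \to 0$ we have $x_0 \sim \sqrt2\,\eps$ and $x_1 \to 0$.
\end{lemma}

\begin{proof}
The first equality in \eqref{geom} holds because $\{Q^i_G \ge m\}=\{G \ge \tau^i_m\}$. The steps of $R^i$ are at most $1$, so $R^i$ equals $m$ at time $\tau^i_m$ when this time is finite. By \eqref{renewal}, $\E[z^{\tau^i_{m+1}}]=\E[z^{\tau^i_m}]\,\E[z^{\tau^i_1}]$, which proves the second equality.

It follows that $\E[Q^i_G]=(1-x_i)/x_i$, so \eqref{compare} is a consequence of $Q^0_G \le \sum_{i=1}^k Q^i_G$. Conditioning on the first step of the simple random walk $R^0$ gives $1-x_0=\frac z2\big(1+(1-x_0)^2\big)$, that is,
\[
x_0^2=2(1-x_0)(e^{\eps^2}-1).
\]
Thus $x_0 \sim \sqrt2\,\eps$, and then \eqref{compare} forces $x_1 \to 0$.
\end{proof}

\subsection{Two identities}

The first identity expresses the fact that the mean stock grows only because some orders are unfilled.

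\begin{lemma} \label{balance}
For every $\eps>0$,
\begin{equation} \label{balance_eq}
x_1\big((1-p)x_1+py\big)=2k(1-x_1)(e^{\eps^2}-1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_n$ be the expected number of burgers in $S(0,n]$. This stack has the law of $S(-n,0]$, so $\beta_n=k\,\E[Q^1_n]$ by Lemma~\ref{lindley}. The next letter $X(n+1)$ is independent of the stack. It is a burger or an order with equal probabilities, and an order removes one burger unless it is unfilled. Hence $\beta_{n+1}-\beta_n$ is the probability that $X(n+1)$ is an unfilled order:
\[
\beta_{n+1}-\beta_n=\frac{1-p}2\,\Prob(Q^1_n=0)+\frac p2\,\Prob(J>n).
\]
Multiply by $\Prob(G>n)=\Prob(G=n)/(e^{\eps^2}-1)$ and sum over $n \ge 0$. Since $\beta_0=0$, we obtain
\[
k\,\frac{1-x_1}{x_1}=k\,\E[Q^1_G]=\frac{(1-p)x_1+py}{2(e^{\eps^2}-1)} . \qedhere
\]
\end{proof}

The second identity, \eqref{wald} below, splits a first passage at time $J$. We apply it both to a single type and to the total count.

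\begin{lemma} \label{first}
There is a constant $\rho \ge 0$ such that $y/x_1 \to \rho$ and $y/x_0 \to k\rho$ as $\eps \to 0$.
\end{lemma}

\begin{proof}
The stack $S(-J+1,0]$ is empty and $S(-J,0]$ is not. By \eqref{consistent}, the first letter of the window $(-J,0]$ is a burger that survives until time $0$. So every flexible order in this window is filled within it, and $R_J$ is $\cF_J$-measurable.

Fix $0 \le i \le k$. For $n<J$, Lemma~\ref{lindley} shows that all coordinates of $R_n$ are nonpositive, and hence so is their sum. Therefore $\tau^i_1 \ge J$, and $\xi_i:=1-R^i_J$ is a nonnegative integer. At time $J$, the process $R^i$ still has to climb $\xi_i$ levels to reach $1$. By \eqref{renewal} and \eqref{geom},
\begin{equation} \label{wald}
1-x_i=\E\big[z^J(1-x_i)^{\xi_i}\big].
\end{equation}
Subtracting this from $1-y=\E[z^J]$ and dividing by $x_i$ gives
\[
1-\frac y{x_i}=\E\Big[z^J\sum_{l=0}^{\xi_i-1}(1-x_i)^l\Big].
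\]
As $\eps \downarrow 0$, both $z$ and $1-x_i$ increase to $1$, so the right side increases to $\E[\xi_i]$. The left side is at most $1$. Hence $R^i_J$ is integrable and $y/x_i \to \E[R^i_J]$. Put $\rho=\E[R^1_J]$, which is nonnegative as the limit of $y/x_1$. By symmetry and linearity, $\E[R^0_J]=k\rho$.
\end{proof}

\subsection{The variance and the phase transition}

\begin{proposition} \label{key}
As $\eps \to 0$, we have $x_1 \sim \sqrt2\,\eps/\sigma$, with $\sigma$ as in \eqref{sigma}. If $p<1-1/k$, then also $y=o(\eps)$.
\end{proposition}

\begin{proof}
Divide \eqref{balance_eq} by $kx_1^2$. By Lemmas~\ref{geometric} and~\ref{first},
\[
\lim_{\eps \to 0}\frac{x_0}{x_1}=\lim_{\eps \to 0}\frac{\sqrt2\,\eps}{x_1}=v, \quad \text{ where } \quad v=\sqrt{\frac{1-p+p\rho}{k}} .
\]
We have $v \ge \sqrt{(1-p)/k}$ because $\rho \ge 0$, and $v \ge 1/k$ by \eqref{compare}. Letting $\eps \to 0$ in $y/x_1=(y/x_0)(x_0/x_1)$ gives
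\[
\rho=k\rho v .
\]
So either $\rho=0$ or $v=1/k$. In each case one of the two lower bounds on $v$ is attained, and therefore $v=\sigma$.

If $p<1-1/k$, then $v=\sigma>1/k$. Hence $\rho=0$, and $y=o(x_1)=o(\eps)$.
\end{proof}

\begin{remark}
The reduced word of the window $(-J,0]$ has one burger and $1-R^0_J$ orders, so its mean length is $\chi=2-k\rho$. The proof above gives $\chi=2$ for $p \le 1-1/k$ and $\chi=(k-1)/p-k+2$ otherwise, in agreement with \cite[Section~6.1]{MZ}.
\end{remark}

\section{Moment estimates and subsequential limits} \label{limits}

We use Kolmogorov's tightness criterion \cite[Corollary~16.9]{Kal02} in the following form. Continuous $\mathbb R^k$-valued processes $W$ on $\mathbb R$ that satisfy $W_0=0$ and $\E|W_t-W_s|^4 \le C|t-s|^2$, with a common constant $C$, form a tight family in $C(\mathbb R,\mathbb R^k)$.

\begin{lemma} \label{tight}
The family $(Z^\eps)_{\eps>0}$ is tight in $C(\mathbb R,\mathbb R^k)$.
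\end{lemma}

\begin{proof}
By \eqref{geom}, $\Prob(Q^1_G \ge u) \le e^{-x_1u}$ for all real $u \ge 0$, so $\E[(Q^1_G)^4] \le 24/x_1^4$. Given an integer $n \ge 1$, take $\eps=n^{-1/2}$, so that $\Prob(G \ge n)=1/e$. Since $Q^1$ is nondecreasing and independent of $G$, Proposition~\ref{key} gives
\[
\E[(Q^1_n)^4] \le e\,\E[(Q^1_G)^4]=O(n^2).
\]
For $1 \le i \le k$ we have
\[
R^0_n-\sum_{j=1}^k Q^j_n \le R^i_n \le Q^i_n ,
\]
and $\E[(R^0_n)^4] \le 3n^2$. Hence $\E|R_n|^4=O(n^2)$. The path $R$ is $1$-Lipschitz and its steps are stationary, so $\E|R_t-R_s|^4 \le C|t-s|^2$ for some $C$ and all real $s,t$. The same bound holds for every $Z^\eps$ by scaling.
\end{proof}

From now on, let $Z=(Z^1,\dots,Z^k)$ be the limit in law of $Z^\eps$ along some sequence $\eps \to 0$, taken independent of $\eta$. Put
\[
Z^0=Z^1+\dots+Z^k \quad \text{ and } \quad M^i=\max_{0 \le t \le \eta}Z^i_t \quad (0 \le i \le k).
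\]

\begin{lemma} \label{properties}
The continuous process $Z$ has the following properties.
\begin{enumerate}
\item For every $s \in \mathbb R$, the process $(Z_{s+t}-Z_s)_{t \in \mathbb R}$ has the law of $Z$. This law is invariant under permutations of the coordinates.
\item $Z^0$ is a standard Brownian motion.
\item $M^0$ is exponential with mean $1/\sqrt2$, and for $1 \le i \le k$ the variable $M^i$ has the law of $\sigma M^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $Z^\eps$ has property (1) for $s \in \eps^2\mathbb Z$. This passes to the limit for all $s$, since the map $(w,s) \mapsto w(s+\cdot)-w(s)$ is continuous. Property (2) is Donsker's theorem for the simple random walk $R^0$.

For (3), note that $\eps Q^i_G$ is the maximum of $\eps R^i_{t/\eps^2}$ over $0 \le t \le \eps^2G$, and that $\eps^2G \to \eta$. Thus $\eps Q^i_G$ converges in law to $M^i$ along our sequence. By \eqref{geom},
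\[
\Prob(\eps Q^i_G \ge u)=(1-x_i)^{\lceil u/\eps \rceil} \qquad (u>0).
\]
This tends to $e^{-\sqrt2\,u}$ for $i=0$ by Lemma~\ref{geometric}, and to $e^{-\sqrt2\,u/\sigma}$ for $i \ge 1$ by Proposition~\ref{key}.
\end{proof}

\section{Proof of the main theorem} \label{main_proof}

By Lemma~\ref{tight}, it remains to show that every subsequential limit $Z$ has the law of $V$.

\subsection{The case \texorpdfstring{$p<1-1/k$}{p<1-1/k}}

The expected number of unfilled flexible orders in a window of length $n$ is $\frac p2\sum_{j=0}^{n-1}\Prob(J>j)$. Taking $\eps=n^{-1/2}$, we have $\Prob(G=j) \ge (1-z)/e$ for $j<n$. By Proposition~\ref{key},
\begin{equation} \label{fewF}
\sum_{j=0}^{n-1}\Prob(J>j) \le \frac{e\,y}{1-z}=\frac{o(\eps)}{\eps^2}=o(\sqrt n).
\end{equation}

For integers $m \le n$, the increment $R_n-R_m$ is the sum of the contributions of the letters of $Y$ in the window $(-n,-m]$. Let $\widehat R(m,n)$ be the same sum with the flexible orders that are unfilled in this window left out. By \eqref{consistent}, $\widehat R(m,n)$ depends only on the letters of $X$ in the window.

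Fix real times $t_0<\dots<t_r$. The vectors
\[
\eps\,\widehat R\big(\lfloor t_{l-1}/\eps^2 \rfloor,\lfloor t_l/\eps^2 \rfloor\big), \qquad 1 \le l \le r,
\]
come from disjoint windows and are therefore independent. By \eqref{fewF}, they differ from the increments $Z^\eps_{t_l}-Z^\eps_{t_{l-1}}$ by terms that tend to $0$ in $L^1$. So $Z$ has independent increments.

By L\'evy's theorem, a continuous process in $\mathbb R^k$ with stationary independent increments is a Brownian motion with a constant drift and a constant, possibly singular, covariance matrix; see \cite[Theorem~13.4]{Kal02}. We read off these parameters from Lemma~\ref{properties}. By (1) and (2), the coordinates of the drift are equal and sum to $0$, so the drift vanishes. Each $Z^i$ is then a nonnegative multiple of a standard Brownian motion, and (3) shows that the multiple is $\sigma$. By (1) the off-diagonal covariances are equal, and by (2) the entries of the covariance matrix sum to $1$. The matrix is therefore $\Sigma$.

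\subsection{The case \texorpdfstring{$p \ge 1-1/k$}{p>=1-1/k}}

Here $\sigma=1/k$, so $kM^i$ has the law of $M^0$ for each $1 \le i \le k$. Since $0 \le M^0 \le \sum_{i=1}^k M^i$,
\[
\sum_{i=1}^k\E\big[(kM^i-M^0)^2\big]=2k\,\E\big[(M^0)^2\big]-2k\,\E\Big[M^0\sum_{i=1}^k M^i\Big] \le 0 .
\]
Thus $kM^i=M^0$ almost surely. The time $\eta$ is independent of $Z$ and has a positive density on $(0,\infty)$. By Fubini's theorem and continuity, almost surely
\begin{equation} \label{max0}
k\max_{[0,t]}Z^i=\max_{[0,t]}Z^0 \qquad \text{for all } t \ge 0 .
\end{equation}
Fix $s>0$. By stationarity of the increments, almost surely we also have
\begin{equation} \label{maxs}
k\Big(\max_{[s,t]}Z^i-Z^i_s\Big)=\max_{[s,t]}Z^0-Z^0_s \qquad \text{for all } t \ge s .
\end{equation}
As $Z^0$ is a Brownian motion, both maxima in \eqref{max0} tend to infinity with $t$. For large $t$ they are therefore attained in $[s,t]$. Subtracting \eqref{maxs} from \eqref{max0} then gives $kZ^i_s=Z^0_s$. The same holds at time $-s$, because $-Z_{-s}$ has the law of $Z_s$.

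By continuity, $Z=(Z^0/k,\dots,Z^0/k)$ almost surely. This is a centered Brownian motion with all covariances equal to $1/k^2$, which is the matrix $\Sigma$ when $\alpha=0$. The proof of Theorems~\ref{main1} and~\ref{main2} is complete. \qed

\end{document}
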